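# On the growth rates of Rogers–Ramanujan type identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider colored partitions of bounded multiplicity, subject to local conditions. Suppose that, as in the Rogers–Ramanujan identities, some initial condition and one of its translates both give periodic infinite products. We prove that the growth rate of the conditions is then a cyclotomic integer. The possible growth rates form a well-ordered set of order type $\omega^\omega$. The smallest is the golden ratio, and those below $2$ are exactly the numbers $2\cos(\pi/(2k+1))$ with $k\ge2$. It follows that, for each number of colors, only finitely many difference matrices give such a pair of identities, whatever the modulus, dilation and initial conditions.

## 1. Introduction

A partition of $n$ is a finite multiset of positive integers with sum $n$. We work with colored partitions, and it is convenient to impose positivity only later. Fix a finite set of colors. A *part* is a symbol $j_b$, where $b$ is a color and $j\in\mathbb Z$ is its *level*. A *configuration* is a finite multiset of parts.

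A set $\Gamma$ of configurations is a *local class* if there are an integer $w\ge 1$ and a finite list of patterns, including the empty one, such that:

- A configuration belongs to $\Gamma$ exactly when its parts in each window of $w+1$ consecutive levels form a pattern on the list, read relative to that window.
- $\Gamma$ contains a nonempty configuration.

Let $W(n)$ be the number of members of $\Gamma$ with all levels in $\{1,\dots,n\}$. The *growth rate* of $\Gamma$ is
$$\lambda(\Gamma)=\lim_{n\to\infty}W(n)^{1/n}.$$

For example, M. C. Russell [Ru] studies three-colored partitions in which consecutive levels differ by at least the entries of the following matrix. Rows are indexed by the color of the smaller part.
$$\begin{array}{c|ccc}&R&G&B\\ \hline R&3&1&2\\ G&3&1&2\\ B&2&2&1\end{array}$$

To obtain partitions, choose a *dilation*: an integer $M\ge1$ and integers $r_b$, with $j_b$ assigned the size $Mj+r_b$. Ordinary partitions with conditions of period $M$ arise by taking the residues modulo $M$ as colors. An *initial condition* requires all levels to be at least some $j_0$, and prescribes the allowed contents of the levels below some $j_1$. We assume that some member of $\Gamma$ satisfies it, and write
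$$F(x)=\sum_\sigma x^{\#\sigma}q^{|\sigma|}.$$
The sum is over all such members, $\#\sigma$ is the number of parts, and $|\sigma|$ is the sum of their sizes. Translating the initial condition by $s$ levels replaces $F(1)$ by $F(q^{Ms})$.

We write $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$ and $(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty$.

**Definition.** A local class is *of Rogers–Ramanujan type* if, for some dilation, some initial condition and some $s\ge1$, the quotient
$$R(q)=F(1)/F(q^{Ms})$$
satisfies at least one of the following:

- **(P)** $R=r(q)\prod_{a=1}^p(q^a;q^p)_\infty^{e_a}$ for some $p\ge1$, $e_a\in\mathbb Z$ and $r\in\mathbb Q(q)$.
- **(S)** $R$ lies in the field generated over $\mathbb Q$ by $q$ and all the symmetric products $(q^p;q^p)_\infty$ and $(q^a,q^{p-a};q^p)_\infty$, $0<a<p$.

Condition (P) holds whenever both series count partitions into parts from prescribed residue classes, symmetric or not. It covers the identities of Euler, Rogers–Ramanujan, Gordon [Go] and Göllnitz–Gordon.

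Condition (S) allows linear combinations of products, and it covers Russell's pair. In the notation of [Ru], the two products are $Q_1(1)$ and $Q_3(1)$, and $Q_3(x)=xq\,Q_3(xq)+Q_1(xq)$. Hence
$$Q_3(q^{-1})/Q_3(1)=1+Q_1(1)/Q_3(1).$$
It also covers the first three identities modulo $9$ of S. Kanade and Russell [KR], recently proved by Y. Mizuno [Mi] and E. X. W. Xia [Xi]. If $I_m$ counts those partitions with all parts at least $m$, then $I_1,I_2,I_3$ are symmetric products. Removing a part $2$ shows that the translate of $I_1$ is $I_4=q^{-2}(I_2-I_3)$.

Our results are as follows. Throughout, $\phi=(1+\sqrt5)/2$.

**Theorem 1.** The growth rate of a class of Rogers–Ramanujan type is a cyclotomic integer.

**Theorem 2.** The growth rates of all classes of Rogers–Ramanujan type form a well-ordered set of order type $\omega^\omega$. Its elements below $(1+\sqrt{13})/2$ are exactly
$$\phi=2\cos\frac\pi5<2\cos\frac\pi7<2\cos\frac\pi9<\cdots<2<1+2\cos\frac{2\pi}7.$$

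For the next statement, list the parts of a configuration as $(j_1)_{b_1},(j_2)_{b_2},\dots$ by decreasing level, breaking ties by a fixed order of the colors. A *system of difference conditions at distance at most $k$* is a function $H$, with nonnegative integer values, on tuples of $2,\dots,k+1$ colors. It defines the set $\Gamma_H$ of configurations with
$$j_i-j_{i+t}\ge H(b_i,\dots,b_{i+t})\qquad\text{for all } i \text{ and } 1\le t\le k.$$

**Theorem 3.** There is no infinite chain $\Gamma_1\supsetneq\Gamma_2\supsetneq\cdots$ of classes of Rogers–Ramanujan type. For a fixed set of colors, a fixed $k$ and a fixed set $\Delta$ of configurations, only finitely many of the sets $\Gamma_H\cap\Delta$ are classes of Rogers–Ramanujan type. In particular, for each $c$, only finitely many $c\times c$ difference matrices with positive entries are of Rogers–Ramanujan type.

The set $\Delta$ can hold any further conditions that are kept fixed, such as the congruence conditions in [KR].

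**Corollary 4.**

1. No local class properly contained in the one-colored class with differences at least $2$ is of Rogers–Ramanujan type.
2. Let $D$ be a finite set of positive integers. The one-colored class with distinct parts, no two of which differ by an element of $D$, is of Rogers–Ramanujan type if and only if $|D|\le1$.
3. If a class of Rogers–Ramanujan type has $c$ colors, and the levels of any two parts always differ by at least $d\ge1$, then $c\ge\phi^{d-2}$.

The translate in the definition cannot be dispensed with.

**Theorem 5.** For each $K\ge1$ there is a difference matrix with $2^K$ colors and all entries at least $2K+1$ whose generating function, for a suitable initial condition, is $(-q;q)_\infty$. Its growth rate satisfies $\lambda^{K+1}=\lambda^K+1$, so it is less than $\phi$ when $K\ge2$.

To illustrate, $W(n)$ is a Fibonacci number for the Rogers–Ramanujan class, so its growth rate is $\phi$. Russell's class has growth rate $1+\phi$. For one color and differences at least $3$, the growth rate is the root $1.4655\ldots$ of $\lambda^3=\lambda^2+1$. This number has nonreal conjugates, so it is not cyclotomic.

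D. H. Lehmer [Le] and H. L. Alder [Al] proved nonexistence theorems for one color and a single minimal difference. G. E. Andrews [An] began the general study of which partition conditions lead to identities. Difference matrices and dilations belong to the method of weighted words; see [AAG]. S. Chern [Ch] has refined Russell's identities and proved the conjecture in [Ru].

Expansions at $q=1$ are the standard source of obstructions to the modularity of Nahm sums [Za, CGZ], and integrality properties of such expansions are central to [GSWZ]. We apply these ideas to arbitrary local conditions, where no multisum need be available. Our results are modeled on the theory of subfactors. There, V. Jones [Jo] found the discrete series $2\cos(\pi/n)$, and the cyclotomy of dimensions [ENO] is used to exclude infinite families of graphs [AY, CMS].

## 2. Preliminaries

We write $\mathbb Q^{\mathrm{ab}}$ for the union of all cyclotomic fields. We put $q=e^{-\varepsilon}=1-h$, and all asymptotic statements refer to $\varepsilon\to0^+$.

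### 2.1. Transfer matrices

Read a configuration as a sequence of *letters*, one for each level, where a letter is a multiset of colors. Form a directed graph whose vertices are the words of length $w$ occurring in members of $\Gamma$. Each word of length $w+1$ occurring in a member gives an edge from its prefix to its suffix. Let $o$ be the vertex consisting of empty letters, and let $A$ be the adjacency matrix. Members of $\Gamma$ correspond to two-sided walks that stay at $o$ outside a finite interval.

**Lemma 6.** The matrix $A$ is primitive, and $\lambda=\lambda(\Gamma)$ is its Perron eigenvalue. Thus $\lambda>1$ is an algebraic integer, and all its other conjugates have smaller absolute value. If $\Gamma'\subsetneq\Gamma$ are local classes, then $\lambda(\Gamma')<\lambda(\Gamma)$.

*Proof.* Every edge lies on a walk from $o$ to $o$, and there is a loop at $o$. So $A$ is primitive. Since $W(n)=(A^{n+w})_{oo}$, the growth rate is the Perron eigenvalue.

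A proper subgraph of a strongly connected graph has strictly smaller spectral radius. Applying this to the loop at $o$ gives $\lambda>1$. Applying it to the graphs of $\Gamma'$ and $\Gamma$, formed with a common $w$, gives the last assertion. ∎

Give an edge whose last letter is $S$ the weight $z^{\#S}q^{\sum_{b\in S}r_b}$. Let $A(z,q)$ be the weighted adjacency matrix, so that $A(1,1)=A$.

Let $\mathbf g_j$ be the column vector whose entry at a vertex is the generating function for the ways to fill the levels $\ge j$, given that the preceding $w$ levels spell that vertex. For $0<q<1$ its entries are finite and positive, and
$$\mathbf g_j=A(q^{Mj},q)\,\mathbf g_{j+1}.\tag{2.1}$$
Summing over the allowed contents of the levels below $j_1$ gives
$$F(1)=\mathbf u(1,q)\,\mathbf g_{j_1},\qquad F(q^{Ms})=\mathbf u(q^{Ms},q)\,\mathbf g_{j_1+s}.\tag{2.2}$$
Here $\mathbf u(x,q)$ is a nonzero row vector of Laurent polynomials with nonnegative integer coefficients.

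**Proposition 7.** For any local class, dilation, initial condition and $s\ge1$, there is an integer $N\ge1$ such that $R$ has an asymptotic expansion
$$R(q)\sim\lambda^s\left(1+\rho_1h+\rho_2h^2+\cdots\right)$$
with every $\rho_n$ in $\mathcal O=\mathbb Z[\lambda,1/N]$.

*Proof.* We first solve (2.1) formally. Let $\mathbf v_0$ be the Perron vector of $A$ with $o$-entry $1$. Consider the linear map
$$B(\mathbf d,\delta)=(A-\lambda)\mathbf d-\delta\,\mathbf v_0,$$
where $\delta$ is a scalar and $\mathbf d$ is a vector with $o$-entry $0$. Since $\lambda$ is a simple eigenvalue, $B$ is invertible over $\mathbb Q(\lambda)$. Choose $N$ so that $\mathbf v_0$ and $B^{-1}$ have entries in $\mathcal O$, and so that $\lambda$ and the positive number $\mathbf u(1,1)\mathbf v_0$ are units of $\mathcal O$.

Put $y=1-z$. We claim that there are a vector $\mathbf v(z,q)$ with $o$-entry $1$ and a scalar $\nu(z,q)$, both over $\mathcal O[[y,h]]$, with constant terms $\mathbf v_0$ and $\lambda$, such that
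$$A(z,q)\,\mathbf v(zq^M,q)-\nu(z,q)\,\mathbf v(z,q)=0.\tag{2.3}$$

Suppose (2.3) holds in total degrees below $n$, where $n\ge1$. The substitution $z\mapsto zq^M$ sends $y$ to $y+Mh$ plus terms of higher degree. So adding $(\mathbf d,\delta)\,y^ih^{n-i}$ to $(\mathbf v,\nu)$ changes the degree $n$ part of the left side by $B(\mathbf d,\delta)\,y^ih^{n-i}$ plus terms with a smaller power of $y$. We can therefore remove the error terms for $i=n,n-1,\dots,0$ in turn. This proves the claim.

Next we compare $\mathbf v$ with the true solution. Let $d$ be Hilbert's projective metric on positive vectors. A nonnegative matrix with no zero row does not increase $d$. A positive matrix has image of finite diameter and contracts $d$ by a factor less than $1$, and both bounds are uniform on compact sets of positive matrices [Bi].

Choose $L$ with $A^L$ positive, fix $K\ge1$, and put $J=\lfloor h^{-1/2}\rfloor$. Let $\mathbf v_j$ be the truncation of $\mathbf v$ to total degrees below $2K$, evaluated at $z=q^{Mj}$. For $j_1\le j\le J+L$ we have $1-q^{Mj}=O(h^{1/2})$. In this range $A(q^{Mj},q)\to A$ and $\mathbf v_j\to\mathbf v_0$ uniformly, and (2.3) gives
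$$d\big(A(q^{Mj},q)\,\mathbf v_{j+1},\,\mathbf v_j\big)=O(h^K).$$

Put $d_j=d(\mathbf g_j,\mathbf v_j)$. Applying (2.1) $L$ times shows that, for some fixed $\theta<1$ and uniformly for $j_1\le j\le J$,
$$d_j=O(1),\qquad d_j\le\theta\,d_{j+L}+O(h^K).$$
For fixed $j$, iterate the second inequality $\lfloor(J-j)/L\rfloor$ times. This gives $d_j=O(h^K)$.

Write $g_j$ for the $o$-entry of $\mathbf g_j$. Since $K$ was arbitrary, we have $\mathbf g_j/g_j\sim\mathbf v(q^{Mj},q)$ to all orders. Then (2.1) and (2.3) give $g_j/g_{j+1}\sim\nu(q^{Mj},q)$. By (2.2),
$$R(q)\sim\frac{\mathbf u(1,q)\,\mathbf v(q^{Mj_1},q)}{\mathbf u(q^{Ms},q)\,\mathbf v(q^{M(j_1+s)},q)}\prod_{j=j_1}^{j_1+s-1}\nu(q^{Mj},q).$$
The right side lies in $\mathcal O[[h]]$ and has constant term $\lambda^s$, which is a unit. ∎

### 2.2. Infinite products near $q=1$

Let $B_n$ and $B_n(x)$ be the Bernoulli numbers and polynomials, with $B_1=-\frac12$. For $a>0$, put $x=a/p$ and $t=p\varepsilon$. Then [Mc]
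$$\log(q^a;q^p)_\infty\sim-\frac{\pi^2}{6t}+\Big(\frac12-x\Big)\log t+\log\frac{\sqrt{2\pi}}{\Gamma(x)}-\sum_{n\ge1}\frac{B_nB_{n+1}(x)}{n\,(n+1)!}\,t^n,\tag{2.4}$$
where $\Gamma(x)$ is the gamma function.

For symmetric products there are the exact transformation laws of Dedekind and Jacobi. With $\tilde q=e^{-4\pi^2/t}$, they read
$$(q^p;q^p)_\infty=\sqrt{2\pi/t}\;e^{-\pi^2/(6t)+t/24}\,(\tilde q;\tilde q)_\infty,\tag{2.5}$$
$$(q^a,q^{p-a};q^p)_\infty=2\sin(\pi x)\,e^{-\pi^2/(3t)+B_2(x)t/2}\,(e^{2\pi ix}\tilde q,\,e^{-2\pi ix}\tilde q;\tilde q)_\infty.\tag{2.6}$$

Let $[a]$ be the representative of $a$ modulo $p$ in $\{1,\dots,p\}$. We will use the following theorem of N. Koblitz and A. Ogus [KO]. Let $f_1,\dots,f_{p-1}$ be integers such that $\sum_af_a[ma]$ is the same for all $m$ prime to $p$. Then a positive multiple of $(f_a)$ is an integer combination of the exponent vectors in the reflection and multiplication formulas for the gamma function. Consequently,
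$$\Big(\prod_a\Gamma(a/p)^{f_a}\Big)^{n}\in\pi^{k}\,\mathbb Q^{\mathrm{ab}}\qquad\text{for some } n\ge1 \text{ and } k\in\mathbb Z.\tag{2.7}$$

### 2.3. Cyclotomic integers

The *house* of an algebraic integer is the largest absolute value of its conjugates. We need two published results.

- (J. H. Loxton [Lo].) For each $C$ there is an $L$ such that every cyclotomic integer of house at most $C$ is a sum of at most $L$ roots of unity.
- (Calegari, Morrison and Snyder [CMS, Theorem 1.0.5].) If the house of a real cyclotomic integer is less than $76/33$, then it equals $2$, or $2\cos(\pi/n)$ for an integer $n$, or one of
$$\frac{\sqrt7+\sqrt3}2,\qquad\sqrt5,\qquad1+2\cos\frac{2\pi}7,\qquad\frac{1+\sqrt5}{\sqrt2},\qquad\frac{1+\sqrt{13}}2.\tag{2.8}$$

The next lemma is an equidistribution statement, close to results on mean squares of conjugates in [CMS, MOS]. We include a proof and make no claim of novelty for it.

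**Lemma 8.** For each $C$, the houses of cyclotomic integers that are at most $C$ form a well-ordered set of order type less than $\omega^\omega$.

*Proof.* By Loxton's theorem, and by adding vanishing sums of two or three roots of unity, all these integers are sums of exactly $r$ roots of unity, where $r=L+2$.

A *torsion coset* in the compact torus $(S^1)^r$ is a set
$$Z=\{z: z^\chi=\psi(\chi)\text{ for all }\chi\in\Lambda\},$$
where $\Lambda\subseteq\mathbb Z^r$ is a saturated subgroup and $\psi$ is a homomorphism from $\Lambda$ to the roots of unity. Such a set is connected. Let $Z^*$ be the union of its finitely many Galois conjugates, and put
$$m(Z)=\max_{z\in Z^*}|z_1+\cdots+z_r|.$$
Our houses are values of $m$ at cosets of dimension $0$.

Give $Z^*$ the average of the Haar probability measures of these conjugates. Let $e(\chi)$ be the order of $\psi(\chi)$, with $e(\chi)=\infty$ for $\chi\notin\Lambda$. The mean of $z^\chi$ on $Z^*$ is $\mu(e(\chi))/\varphi(e(\chi))$, where $\mu$ and $\varphi$ are the functions of Möbius and Euler. This is read as $0$ when $e(\chi)=\infty$.

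Take any sequence of torsion cosets $Z_n$. By a diagonal argument, pass to a subsequence along which, for each $\chi$, either $\psi_n(\chi)$ is eventually defined and constant, or $e_n(\chi)\to\infty$. The $\chi$ of the first kind form a saturated subgroup, and their eventual values define a torsion coset $Z$.

That subgroup is finitely generated, so $Z_n\subseteq Z$ for large $n$. Hence $m(Z_n)\le m(Z)$ for large $n$. The mean of each character on $Z_n^*$ tends to its mean on $Z^*$, so the measures converge weakly. The limit measure has support $Z^*$, and therefore $m(Z_n)\to m(Z)$.

Thus the values $m(Z_n)$ cannot be strictly decreasing. If they are distinct, then $Z_n\ne Z$, and so $\dim Z_n<\dim Z$, for large $n$.

Put $X_i=\{m(Z):\dim Z\ge i\}$. We have shown that the bounded set $X_0$ is well-ordered, and that the limit points of $X_i$ lie in $X_{i+1}$. So $X_0$ is compact and its $(r+1)$st derived set is empty. Its order type is therefore less than $\omega^{r+1}$. ∎

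## 3. Proofs

The argument has three steps:

- Compare Proposition 7 with the expansions of the products, and deduce that a power of $\lambda$ is cyclotomic.
- Use the results on houses to restrict $\lambda$, and construct classes attaining the small values.
- Use the fact that $\lambda$ decreases strictly when conditions are added to obtain finiteness.

### 3.1. Proof of Theorem 1

It suffices to show that $\lambda^n\in\mathbb Q^{\mathrm{ab}}$ for some $n\ge1$. Indeed, every conjugate of $\lambda$ over $\mathbb Q^{\mathrm{ab}}$ then has absolute value $\lambda$, and so equals $\lambda$ by Lemma 6.

**Case (S).** Write $R=U/U'$, where $U$ and $U'$ are polynomials over $\mathbb Q$ in $q$ and the symmetric products. By (2.5) and (2.6), there is a convergent expansion
$$U=\sum_\tau U_\tau(\varepsilon)\,e^{-\pi^2\tau/\varepsilon}.$$
Here $\tau$ runs through rational numbers that are bounded below and have bounded denominators. Each $U_\tau$ is a $\mathbb Q^{\mathrm{ab}}$-linear combination of a fixed finite set of functions $(\pi/\varepsilon)^{k/2}e^{\beta\varepsilon}$, with $k\in\mathbb Z_{\ge0}$ and $\beta\in\mathbb Q$.

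Since $U\ne0$, there is a least $\tau$ with $U_\tau\not\equiv0$. Expanding this $U_\tau$ in powers of $\varepsilon^{1/2}$ gives
$$U=(\kappa+o(1))\,\varepsilon^{i/2}e^{-\pi^2\tau/\varepsilon},\qquad i\in\mathbb Z,\quad0\ne\kappa\in\mathbb Q^{\mathrm{ab}}[\sqrt\pi].$$
The same holds for $U'$. By Proposition 7 we have $R\to\lambda^s$, so $\lambda^s\in\mathbb Q^{\mathrm{ab}}(\sqrt\pi)$. As $\lambda$ is algebraic and $\pi$ is transcendental, $\lambda^s\in\mathbb Q^{\mathrm{ab}}$.

**Case (P).** We have $1-q^p=(q^p;q^p)_\infty/(q^{2p};q^p)_\infty$. So we may write
$$R=r(q)\prod_{a=1}^{2p}(q^a;q^p)_\infty^{e_a},$$
where $r$ has neither a zero nor a pole at $q=1$. Since $R\to\lambda^s$, formula (2.4) gives
$$\sum_ae_a=0,\qquad\sum_aa\,e_a=0,\qquad\lambda^s=r(1)\prod_a\Gamma(a/p)^{-e_a}.\tag{3.1}$$
We will verify the hypothesis of the Koblitz–Ogus theorem from the integrality in Proposition 7.

Let $\ell$ be a sufficiently large prime. By Proposition 7, the coefficient of $\varepsilon^{\ell-1}$ in $\log R$ lies in $\mathcal O[1/(\ell-1)!]$. By (2.4) it is rational, so it is $\ell$-integral. The corresponding coefficient of $\log r(e^{-\varepsilon})$ is also $\ell$-integral. Hence
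$$\frac{B_{\ell-1}\,p^{\ell-1}}{(\ell-1)\,\ell!}\sum_ae_aB_\ell(a/p)$$
is $\ell$-integral. By the von Staudt–Clausen theorem, $B_{\ell-1}$ has $\ell$-adic valuation $-1$. Therefore
$$\sum_ae_a\,\frac{B_\ell(a/p)}{\ell}\equiv0\pmod\ell.\tag{3.2}$$

For $x\in\mathbb Z_\ell$, define $x'\in\mathbb Z_\ell$ by $\ell x'-x\in\{0,\dots,\ell-1\}$; this is Dwork's map. If $x$ is a positive integer, then
$$\frac{B_\ell(x)}\ell=\sum_{j=0}^{x-1}j^{\ell-1}\equiv x-\lceil x/\ell\rceil=x-x'\pmod\ell.$$
By continuity, $B_\ell(x)/\ell\equiv x-x'\pmod\ell$ for all $x\in\mathbb Z_\ell$.

Now let $x=a/p$ with $1\le a\le2p$. Then $px'=(a+ip)/\ell$ for some $0\le i<\ell$. This is a positive integer not exceeding $p+p/\ell$, and $\ell\cdot px'\equiv a\pmod p$. So $px'=[ma]$, where $m\ell\equiv1\pmod p$. Combining (3.1) and (3.2), we obtain
$$\sum_ae_a[ma]\equiv0\pmod\ell.$$

By Dirichlet's theorem, each $m$ prime to $p$ arises from arbitrarily large primes $\ell$. Hence $\sum_ae_a[ma]=0$ for every such $m$. The terms with $p\mid a$ do not depend on $m$, so the Koblitz–Ogus theorem applies to $f_a=-e_a-e_{a+p}$.

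By (3.1), $\lambda^s$ is a rational multiple of $\prod_a\Gamma(a/p)^{f_a}$. By (2.7), a positive power of $\lambda$ lies in $\pi^k\mathbb Q^{\mathrm{ab}}$. Since $\lambda$ is algebraic and nonzero, $k=0$. ∎

### 3.2. Proof of Theorem 2

By Theorem 1 and Lemma 6, each growth rate in question is a real cyclotomic integer equal to its own house. Lemma 8 shows that these numbers form a well-ordered set of order type at most $\omega^\omega$.

A growth rate exceeds $1$ and is not conjugate to its negative. This excludes $2\cos(\pi/n)$ when $n\le3$ or $n$ is even. It also excludes the first, second and fourth numbers in (2.8). Since $(1+\sqrt{13})/2<76/33$, only the values listed in the theorem can occur below $(1+\sqrt{13})/2$. We now realize each of them, always with $M=s=1$ and $r_b=0$.

**The value $2$.** Take one color and distinct parts, with all levels at least $1$. Then $\lambda=2$ and $R=1+q$.

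**The value $1+2\cos(2\pi/7)$.** Take one color, and allow at most two parts on any two adjacent levels. By Gordon's theorem [Go], the initial conditions "all levels at least $1$" and "all levels at least $2$" both give products modulo $7$. The transfer matrix has characteristic polynomial $X^3-2X^2-X+1$, whose largest root is $1+2\cos(2\pi/7)$.

**The values $2\cos(\pi/(2k+1))$, $k\ge2$.** Consider lattice paths with heights in $\{0,\dots,k-1\}$. The allowed steps are $(1,1)$, $(1,-1)$, and, at height $0$ only, $(1,0)$. Record a peak at $(j,a)$ as the part $j_a$.

Two-sided paths that are flat outside a finite interval are determined by their peaks. Consecutive peaks of heights $a$ and $b$ can lie at distance $g$ exactly when
$$g\ge a+b,\qquad\text{or}\qquad g\ge|a-b|+2\ \text{ and }\ g\equiv a+b\pmod2.$$
So these paths form a local class with $k-1$ colors. Its growth rate is the Perron eigenvalue of the path graph on $\{0,\dots,k-1\}$ with a loop at $0$. This eigenvalue is $2\cos(\pi/(2k+1))$, with eigenvector $\big(\cos\frac{(2a+1)\pi}{4k+2}\big)_{0\le a<k}$.

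Weight a path by the sum of the abscissas of its peaks. D. M. Bressoud [Br] proved that, for $1\le i\le k$, the eventually flat paths starting at $(0,k-i)$ have generating function
$$\prod_{n\not\equiv0,\pm i\ (\mathrm{mod}\ 2k+1)}\frac1{1-q^n}.$$
The starting height imposes an initial condition on the first peak. A path starting at $(0,k-1)$ must begin with a step down. So the initial condition for $i=1$ is the translate by one level of that for $i=2$, and (P) holds.

It remains to bound the order type from below. Given two of these classes on disjoint sets of colors, form the class of all unions of a member of one with a member of the other. The growth rates multiply, and so do the quotients $R$.

Hence our set contains the set $P_r$ of all products of $r$ numbers of the form $2\cos(\pi/(2k+1))$, $k\ge2$. The derived set of $P_r$ contains $2P_{r-1}$, so its $r$th derived set contains $2^r$. Thus $P_r$ has order type at least $\omega^r$. As $r$ is arbitrary, the theorem follows. ∎

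### 3.3. Proofs of Theorem 3 and Corollary 4

By Lemma 6, an infinite strictly descending chain would give an infinite strictly decreasing sequence of growth rates. This contradicts Theorem 2.

Suppose that infinitely many distinct sets $\Gamma_{H_n}\cap\Delta$ are classes of Rogers–Ramanujan type. The $H_n$ are vectors of nonnegative integers of a fixed length. By Dickson's lemma, they have an infinite subsequence that is nondecreasing in every coordinate. The corresponding classes form a strictly descending chain, which is impossible.

A difference matrix with positive entries is determined by the two-part members of its class. This gives the last assertion of Theorem 3. ∎

We turn to Corollary 4. A class as in part 1 has growth rate less than $\phi$ by Lemma 6, so Theorem 2 excludes it.

For part 2, the case $D=\varnothing$ is the class of distinct parts. If $D=\{d\}$, the residue classes of levels modulo $d$ carry independent copies of the Rogers–Ramanujan condition, so the growth rate is $\phi$. Take $M=s=1$, and require all levels to be at least $d$. Translation changes only the copy on the multiples of $d$, so the Rogers–Ramanujan identities give
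$$R=\frac{(q^{2d},q^{3d};q^{5d})_\infty}{(q^{d},q^{4d};q^{5d})_\infty}.$$
If $|D|\ge2$, the class is properly contained in one with $|D|=1$, so its growth rate is less than $\phi$.

For part 3, the class is contained in the class of all $c$-colored configurations with differences at least $d$. The latter satisfies $W(n)=W(n-1)+c\,W(n-d)$. Its growth rate $\lambda_0$ is at least $\phi$, and so
$$c=\lambda_0^{d-1}(\lambda_0-1)\ge\phi^{d-1}(\phi-1)=\phi^{d-2}.\qquad∎$$

### 3.4. Proof of Theorem 5

We adapt Sylvester's dissection of partitions into distinct parts [Sy], replacing the Durfee square by a long rectangle. The colors are the subsets $S\subseteq\{1,\dots,K\}$. Let $a(S)$ be the sum of the elements of $S$, let $b(S)=K|S|-a(S)\ge0$, and put $\max\varnothing=0$. For parts of sizes $n_1>\cdots>n_m$ and colors $S_1,\dots,S_m$, require
$$n_i-n_{i+1}\ge2K+1+a(S_i)+b(S_{i+1}),\qquad n_m\ge1+a(S_m)+\max S_m.$$
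For a fixed sequence of colors, the generating function is $q^E/\prod_{i=1}^m(1-q^i)$, where
$$E=(2K+1)\binom m2+m(1+\max S_m)+\sum_{i=1}^m\big(i\,a(S_i)+(i-1)\,b(S_i)\big).$$

Now take a nonempty partition $\sigma_1>\sigma_2>\cdots$ into distinct parts. Let $m$ be the largest index with $\sigma_m>K(m-1)$. All later parts are at most $Km$. Record them by putting $t\in S_i$ when $K(i-1)+t$ is one of them. Their sum is
$$\sum_i\big(K(i-1)|S_i|+a(S_i)\big)=\sum_i\big(i\,a(S_i)+(i-1)\,b(S_i)\big).$$

Given $S_1,\dots,S_m$, the only conditions on the first $m$ parts are
$$\sigma_1>\cdots>\sigma_m\ge K(m-1)+1+\max S_m.$$
So these partitions also have generating function $q^E/\prod_{i=1}^m(1-q^i)$. Summing over all sequences of colors proves the identity.

Finally, each entry of the difference matrix is a function of the row plus a function of the column, and $\sum_Sx^{a(S)+b(S)}=(1+x^K)^K$. Hence the contributions to $\sum_nW(n)x^n$ from configurations with $1,2,3,\dots$ parts form a geometric series with ratio
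$$\frac{x^{2K+1}(1+x^K)^K}{1-x}.$$
This ratio increases on $(0,1)$ and equals $1$ when $x+x^{K+1}=1$. That value of $x$ is $1/\lambda$. ∎

## 4. Discussion

Theorem 1 gives a test that requires no $q$-series computation. For a difference matrix $H$ with positive entries, $1/\lambda$ is the least positive root of
$$\det\Big((1-x)I-\big(x^{H(a,b)}\big)_{a,b}\Big).$$
For Russell's matrix, this determinant is $(1-x)^2(1-3x+x^2)$. A search for classes of Rogers–Ramanujan type can discard every matrix for which the root fails to generate an abelian field.

Our results have three limitations. They assume bounded multiplicities and conditions of finite range. The proof of Theorem 3 gives no explicit bound on the entries of $H$. Most importantly, they do not apply to a class known only to satisfy a single identity. Theorem 5 shows that the lower bound $\phi$ fails for such classes. However, its examples use more and more colors, and we expect that finiteness survives. We have not been able to prove this.

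**Conjecture 9.** For each $c$, only finitely many $c\times c$ difference matrices with positive entries have a generating function of the form in (P) for some initial condition.

It would also be interesting to know which cyclotomic integers occur as growth rates. The first case left open by Theorem 2 is $(1+\sqrt{13})/2$, which is the dimension of an object attached to the Haagerup subfactor [CMS].
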